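\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\C}{{\bf C}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\A}{{\bf A}}
\newcommand{\PP}{{\bf P}}
\newcommand{\sO}{{\mathscr O}}
\newcommand{\sD}{{\mathscr D}}
\newcommand{\sE}{{\mathscr E}}
\newcommand{\sX}{{\mathscr X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\IC}{IC}

\begin{document}

\title[Involutions of Calabi--Yau threefolds]{Bloch's conjecture for involutions of Calabi--Yau complete intersection threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
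Let $X$ be a Calabi--Yau threefold cut out in a toric variety by divisors which are stable under a translation of order two. We prove that if this involution has a fixed point on $X$, then it acts on the $0$-cycles of degree zero by the same sign as on the holomorphic $3$-form. The same holds for Calabi--Yau threefolds moving in a big invariant linear system on a rationally connected fourfold.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

A \emph{Calabi--Yau threefold} is here a smooth connected projective threefold $X$ with $K_X\simeq\sO_X$ and $H^1(X,\sO_X)=0$. Up to a scalar, its only holomorphic form of positive degree is a $3$-form $\Omega$. According to the Bloch--Beilinson conjecture (\emph{cf.}~\cite[Chapter 11]{V2}), this form should govern the action of correspondences on the group $\CH_0(X)_{hom}$ of $0$-cycles of degree zero. The first case to test is the following.

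\begin{conj}\label{conj:main}
Let $\iota$ be an involution of a Calabi--Yau threefold $X$, and write $\iota^*\Omega=\eps\,\Omega$. Then $\iota$ acts on $\CH_0(X)_{hom}$ as multiplication by $\eps$.
\end{conj}

For K3 surfaces, the corresponding statement on symplectic automorphisms of finite order is due to Voisin \cite{V3} and Huybrechts \cite{Huy}. In dimension three there is an additional difficulty. By \cite{BS}, the conjecture implies that the $(-\eps)$-eigenspace of $H^3(X,\Q)$ is supported on a divisor, which is a case of the generalized Hodge conjecture.

Voisin \cite{V1} proved Conjecture \ref{conj:main} for a family of quintic threefolds. Bardelli \cite{Ba} established its Hodge-theoretic counterpart for a family of intersections of four quadrics, and Hu \cite{Hu} treated certain other quotients. Laterveer \cite{Lat} studied the question assuming, among other things, that the motive of $X$ is finite-dimensional. Voisin's method of spreading cycles \cite{V4,V5} passes from cohomology to Chow groups for very ample complete intersections. An invariant linear system is never very ample, however, and the divisors defining a Calabi--Yau threefold in a toric variety need not even be big.

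We consider a finite group $G$ of automorphisms of a Calabi--Yau threefold $X$ in one of two situations.
\begin{itemize}
\item[(T)] $X$ is the complete intersection of $r$ Cartier divisors in a projective toric variety of dimension $r+3$, and $X$ meets the open torus. The group $G$ is a subgroup of the torus preserving each of the $r$ divisors.
\item[(R)] $X$ is a divisor in a smooth projective fourfold $Y$ with $\CH_0(Y)=\Z$. The action of $G$ extends to $Y$, and $H^0(Y,\sO_Y(X))^G$ defines a rational map which is generically finite onto its image.
\end{itemize}
Our main result is:

\begin{thm}\label{thm:main}
Let $\iota$ be an involution of a Calabi--Yau threefold $X$ having at least one fixed point. If $(X,\langle\iota\rangle)$ is in situation {\rm (T)} or {\rm (R)}, then $\iota$ acts on $\CH_0(X)_{hom}$ as multiplication by $\eps$.
\end{thm}

No positivity or genericity is assumed in (T). It therefore covers the involutions given by such translations on the threefolds of Batyrev and Batyrev--Borisov. It also covers every involution of a Calabi--Yau complete intersection threefold in $\PP^n$, as one sees by diagonalizing the action on the coordinates and on the equations. Situation (R) allows other ambient spaces and other involutions, for instance the exchange of factors on a symmetric divisor of bidegree $(3,3)$ in $\PP^2\times\PP^2$.

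In both situations $X$ belongs to a \emph{natural family} of Calabi--Yau threefolds with $G$-action. In (T) we vary the coefficients of the monomials occurring in the equations, and in (R) we vary the member of the linear system. The cycle-theoretic part of the proof works for any group:

\begin{thm}\label{thm:spread}
Let $(X,G)$ be in situation {\rm (T)} or {\rm (R)}, and let $e\in\Q[G]$ be a central idempotent. Assume that $eH^3(X',\Q)$ is supported on a divisor for the very general member $X'$ of the natural family. Then $e$ annihilates $\CH_0(X)_{\Q,hom}$.
\end{thm}

Thus, for these threefolds, the generalized Hodge conjecture implies Bloch's conjecture for all finite groups as above. For involutions, the hypothesis is supplied by:

\begin{prop}\label{prop:coniveau}
Let $\iota$ be an involution of a Calabi--Yau threefold $X$ whose fixed locus is non-empty and of dimension at most one. Then the $(-\eps)$-eigenspace of $H^3(X,\Q)$ is supported on a divisor.
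\end{prop}

Theorem \ref{thm:main} also determines the corresponding part of the group of $1$-cycles.

\begin{cor}\label{cor:AJ}
For $X$ and $\iota$ as in Theorem \ref{thm:main}, the Abel--Jacobi map $\CH_1(X)_{\Q,hom}\to J^3(X)_\Q$ is an isomorphism on the $(-\eps)$-eigenspaces.
\end{cor}

We do not settle Conjecture \ref{conj:main} in full. Our proof of Proposition \ref{prop:coniveau} fails for free involutions, and that of Theorem \ref{thm:spread} needs (T) or (R).

The argument has four steps.
\begin{itemize}
\item[(a)] As in \cite{V1}, we find curves on $X$ through the Noether--Lefschetz loci of invariant surfaces. The fixed points make the expected dimension of these loci positive. A monodromy argument shows that they exist, and that their curves account for the whole eigenspace.
\item[(b)] On the very general fibre of the natural family $\sX\to B$, this gives a homologically trivial correspondence which acts on $0$-cycles of degree zero as the projector $e$.
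\item[(c)] We extend a power of this correspondence to a homologically trivial cycle on the \emph{compact} variety $\sX\times_B\sX$. Such extensions are obtained in \cite{V4} from a conjecture of standard type, and in \cite{Fu} for cubic fourfolds. Here we construct one unconditionally for any family of threefolds not of general type.
\item[(d)] In situations (T) and (R), a homologically trivial cycle on $\sX\times_B\sX$ kills the $0$-cycles of degree zero on the general fibre. Hence so does $e$.
\end{itemize}

After fixing notation in \S\ref{sect:setting}, we carry out step (a) in \S\ref{sect:coniveau}, step (c) in \S\ref{sect:extension} and step (d) in \S\ref{sect:square}. The two theorems are proved in \S\ref{sect:proof}, and the corollary in \S\ref{sect:AJ}.

The base field is $\C$. From now on, Chow groups and cohomology have rational coefficients unless stated otherwise, and we put $A_0(X):=\CH_0(X)_{\Q,hom}$.

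\section{Basic settings}\label{sect:setting}

Let $\iota$ be an involution of a Calabi--Yau threefold $X$, with fixed locus $F\neq\varnothing$. If $\iota$ acts on a vector space $M$, we denote by $M^\#$ the $(-\eps)$-eigenspace. Roitman's theorem shows that the integral group $\CH_0(X)_{hom}$ has no torsion, so Conjecture \ref{conj:main} amounts to $A_0(X)^\#=0$.

At a point of $F$ the differential of $\iota$ has determinant $\eps$. Hence $F$ is a smooth curve if $\eps=1$, and a disjoint union of surfaces and points if $\eps=-1$. The case of a fixed surface follows from classical results.

\begin{lemma}\label{lemma:divisor}
If $\dim F=2$, then $A_0(X)^\#=0$.
\end{lemma}
\begin{proof}
By the ramification formula, $K_{X/\iota}$ has negative degree on a general complete intersection curve, so $X/\iota$ is uniruled. Let $Z$ be a smooth projective model of its maximal rationally connected quotient. Then $Z$ is not uniruled and has no holomorphic $1$-form or $2$-form. It is therefore a point or a surface with $p_g=q=0$. Such a surface is dominated by $X$, hence is not of general type, and $A_0(Z)=0$ by \cite{BKL}. Finally $A_0(X)^\#=A_0(X/\iota)$ is a quotient of $A_0(Z)$.
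\end{proof}

Until the end of \S\ref{sect:coniveau} we assume $\dim F\le1$. Let $L$ be the pull-back to $X$ of the $k$-th power of an ample line bundle on $X/\iota$, with $k\gg0$. Let $W^\pm$ be the eigenspaces of $H^0(X,L)$, and let $U\subset\PP(W^+)$ be the open subset parameterizing smooth surfaces. Put
$$d:=\dim U=\dim W^+-1,\qquad h:=\dim W^-.$$

\begin{lemma}\label{lemma:count}
We have $d>h$.
\end{lemma}
\begin{proof}
Apply the holomorphic Lefschetz formula to $L$ and to $\sO_X$. The involution acts trivially on $L|_F$, and the Lefschetz number of $\sO_X$ is $1-\eps$. Therefore
$$\dim W^+-\dim W^-=\begin{cases}\frac14\deg L|_F&\text{if }\eps=1,\\ 2&\text{if }\eps=-1.\end{cases}$$
This is at least $2$ for $k\gg0$.
\end{proof}

For a surface $S$ parameterized by $U$, we set
$$H:=H^3(X)^\#,\qquad E:=H^3(X\setminus S)^\#,\qquad V:=\ker\big(H^2(S)\to H^4(X)\big)^\#.$$
As $H^1(S)=0$, the Gysin sequence gives an exact sequence of admissible variations of mixed Hodge structure on $U$:
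\begin{equation}\label{eqn:gysin}
0\to H\to E\to V(-1)\to0.
\end{equation}
The Hodge structure $H$ is constant, of type $(2,1)+(1,2)$. By adjunction, $V^{2,0}\simeq F^3E\simeq W^-$. The intersection form $q$ on $V$ is non-degenerate, and we may assume $\dim V\geq5$.

\section{The coniveau of the eigenspace}\label{sect:coniveau}

This section proves Proposition \ref{prop:coniveau}. The principle that large monodromy forces Hodge loci of non-negative expected dimension to exist is due to Eterovi\'c--Scanlon \cite{ES} and Khelifa--Urbanik \cite{KU}. We need it for the mixed variation \eqref{eqn:gysin}, and we give a direct proof.

\subsection{Monodromy}
Let $\mathbf M$ be the group of automorphisms of a fibre of $E$ which induce the identity on $H$ and an isometry of $V$. Its identity component is
$$\mathbf M^\circ\simeq\Hom(V,H)\rtimes SO(V).$$

\begin{lemma}\label{lemma:monodromy}
The monodromy group of $E$ on $U$ is Zariski dense in $\mathbf M$.
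\end{lemma}
\begin{proof}
For $k\gg0$, the sections in $W^+$ embed $X/\iota$. They generate the invariant $2$-jets at the points of $F$, and all $2$-jets elsewhere. So a general pencil in $\PP(W^+)$ has a smooth base curve disjoint from $F$, and its members have at worst nodes. The members with a node outside $F$ lie on an irreducible hypersurface, the dual variety of $X/\iota$. Each of them has exactly two such nodes, exchanged by $\iota$.

We identify $E$ with $H_3(X,S)^\#$. The group $H_3(X,S)$ is spanned by the Lefschetz thimbles of the pencil \cite{La}. At a node on $F$, the involution acts on the thimble by the determinant of its differential, which is $\eps$. These thimbles do not contribute to $E$. Hence $E$ is spanned by the classes $\tau:=\Delta-\eps\,\iota_*\Delta$, where $\Delta$ is the thimble of a node outside $F$.

The boundary $\delta:=\partial\tau\in V$ has square $-4$, and the local monodromy on $E$ is
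$$\xi\mapsto\xi+\tfrac12\langle\partial\xi,\delta\rangle\,\tau.$$
It sends $\tau$ to $-\tau$. Consequently $E$ has no non-zero quotient with trivial monodromy.

The classes $\pm\delta$ span $V$ and lie in a single orbit. By Deligne's lemma on reflection groups \cite[\S4.4]{D2}, the monodromy group of $V$ is then finite or Zariski dense in $O(V)$. If it were finite, it would preserve the Hodge decomposition. Each $\delta$ would then be of type $(1,1)$, contradicting $h>0$.

The Zariski closure of the monodromy group of $E$ thus surjects onto $O(V)$. The kernel is an $O(V)$-stable subspace of $\Hom(V,H)$, hence equals $\Hom(V,H_1)$ for some $H_1\subset H$. The action on $E/H_1$ factors through $O(V)$, so it is semi-simple. Therefore $H/H_1$ is a trivial quotient of $E$, and $H_1=H$.
\end{proof}

The next lemma is an equivariant form of Green's infinitesimal Torelli theorem \cite{Gr}.

\begin{lemma}\label{lemma:torelli}
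For every $u\in U$, the derivative $T_uU\to\Hom(F^3E,F^2E/F^3E)$ of the Hodge filtration is injective.
\end{lemma}
\begin{proof}
Let $s$ be an equation of $S$. Since $H^0(T_X)=H^0(\Omega^2_X)=0$, the Kodaira--Spencer map embeds $T_uU$ in $H^1(T_X(-\log S))$. We have $\Omega^2_X(\log S)\simeq T_X(-\log S)\otimes L$, and the derivative along a class $\kappa$ sends $w\in W^-$ to $w\kappa$. Suppose that $w\kappa=0$ for all $w\in W^-$.

Let $\sD$ be the bundle of differential operators of order at most one on $L$. Its isomorphism class does not depend on $k$, and its determinant is trivial. Evaluation on $s$ is a surjection $\sD\to L$ with kernel $T_X(-\log S)$. It gives the Koszul resolution
$$0\to L^{-3}\to\wedge^3\sD\otimes L^{-2}\to\wedge^2\sD\otimes L^{-1}\to T_X(-\log S)\to0.$$
For $k\gg0$, the connecting map $H^1(T_X(-\log S))\to H^3(L^{-3})=H^0(L^3)^\vee$ is injective. The linear form attached to $\kappa$ vanishes on the image $J$ of $H^0(\sD\otimes L^2)\to H^0(L^3)$. By hypothesis it also vanishes on $W^-\cdot H^0(L^2)$. It suffices to show that these two subspaces span $H^0(L^3)$.

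The ideal $I_F$ is generated by anti-invariant functions, so $W^-\cdot H^0(L^2)=H^0(I_F\otimes L^3)$ for $k\gg0$. It remains to see that $J$ surjects onto $H^0(F,L^3)$. All sections of $(\sD\otimes L^2)|_F$ extend to $X$, and $\sD|_F$ contains the bundle $\sD_F$ of operators on $L|_F$. As $s$ is invariant and $S$ is smooth, $S$ is transverse to $F$, so $\sD_F\otimes L^2\to L^3|_F$ is surjective. Its kernel is zero if $F$ is finite, and is $T_F\otimes L$ if $F$ is a curve. In both cases the kernel has no $H^1$.
\end{proof}

\begin{lemma}\label{lemma:sub}
Let $T\subset U$ be an irreducible subvariety of positive dimension passing through a Hodge-generic point of $U$. Then the Zariski closure of the monodromy group of $E$ on the smooth locus $T^\circ$ contains $\mathbf M^\circ$.
\end{lemma}
\begin{proof}
Let $\mathbf N$ be the identity component of this closure, at a base point of $T^\circ$ which is Hodge-generic in $U$. By Andr\'e's theorem \cite[Theorem 1]{An}, the connected monodromy group of an admissible graded-polarizable variation is a normal subgroup of its generic Mumford--Tate group. Applying this to $U$ and to $T^\circ$, we see that $\mathbf N$ is normal in $\mathbf M^\circ$.

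If $\mathbf N$ surjects onto $SO(V)$, taking commutators with $\Hom(V,H)$ gives $\mathbf N=\mathbf M^\circ$. Otherwise $\mathbf N=\Hom(V,H_1)$ for some $H_1\subset H$, and we derive a contradiction.

On a finite \'etale cover $T'$ of $T^\circ$ the variation $V$ is constant. The connecting map $V(-1)\to H^1(T')\otimes H$ of \eqref{eqn:gysin} is a morphism of mixed Hodge structures \cite{Sa}. Equivalently, so is the monodromy map
$$H_1(T')\to\Hom(V(-1),H).$$
Its image $\Hom(V(-1),H_1)$ is therefore a sub-Hodge structure of type $(-1,0)+(0,-1)$. But $V(-1)$ has a component of type $(1,3)$, so this image has a component of type $(1,-2)$ unless $H_1=0$.

Thus $E$ has trivial monodromy on $T'$. By the theorem of the fixed part its Hodge filtration is constant there, which contradicts Lemma \ref{lemma:torelli}.
\end{proof}

\subsection{Noether--Lefschetz loci}
Let $H_0\subset H$ be a sub-Hodge structure, and put $E':=E/H_0$ and $c:=\dim E'_\C/F^2E'$. For $\xi\in F^2E'_u$, the Gauss--Manin connection gives a linear map
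$$\overline\nabla\xi\colon T_uU\to E'_{u,\C}/F^2E'_u .$$

\begin{prop}\label{prop:rank}
For general $(u,\xi)$, the map $\overline\nabla\xi$ has rank $\min(d,c)$.
\end{prop}
\begin{proof}
We follow the differential proof of the Ax--Schanuel theorem in \cite{BCFN}. Suppose that the generic rank is $r<\min(d,c)$. Choose $(u,\xi)$ of rank $r$, with $u$ Hodge-generic and $q(\xi)\neq0$, where $q$ is evaluated on the image of $\xi$ in $V_\C$. The last condition can be met because $V^{1,1}\neq0$.

Parallel transport to $u$ defines a map from the bundle $F^2E'$ to $E'_{u,\C}$, which has constant rank near $(u,\xi)$. Its fibre gives a connected submanifold $Z\subset U$ through $u$, of dimension $d-r>0$, along which the flat section $\xi$ stays in $F^2$.

Let $\sE$ be the algebraic de Rham bundle of $E$. Let $P\to U$ be the algebraic principal $\mathbf M_\C$-bundle of isomorphisms $g\colon\sE_u\to\sE_t$ which are the identity on $H$ and isometries on $V$. It carries an algebraic flat connection form $\omega$, with values in the Lie algebra $\mathfrak m$ of $\mathbf M_\C$. Locally $\omega=\sigma^{-1}d\sigma$, where $\sigma\colon P\to\mathbf M_\C$ comes from a flat trivialization.

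The orbit of $\xi$ in $E'_{u,\C}$ is the hypersurface $q=q(\xi)$, which contains no linear subspace. Hence
$$Q:=\{g\in P\mid g(\xi)\in F^2\}$$
has dimension at most $d+\dim\mathfrak m-c$. It contains the horizontal lift $\tilde Z$ of $Z$ through the identity. Let $R\subset Q$ be the Zariski closure of $\tilde Z$, and let $R^\circ$ be the open subset of its smooth locus where $\omega|_R$ has maximal rank. As $\tilde Z$ meets $R^\circ$ and $\omega$ vanishes on $\tilde Z$, this rank is at most
$$\dim R-(d-r)\le\dim\mathfrak m-c+r<\dim\mathfrak m .$$

The subspace $\mathfrak h_g:=\omega(T_gR)\subset\mathfrak m$ depends algebraically on $g\in R^\circ$. Locally $\sigma(R^\circ)$ is a submanifold, and $\mathfrak h_g$ is the left translate of its tangent space at $\sigma(g)$. Since $\sigma$ is constant on $\tilde Z$, the subspace $\mathfrak h_g$ is constant on the connected, Zariski dense subset $\tilde Z\cap R^\circ$. It is therefore a constant $\mathfrak h\subsetneq\mathfrak m$. By the Maurer--Cartan equation, $\mathfrak h$ is a Lie subalgebra.

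The pull-back of $P$ to $R^\circ$ has a tautological section, in which the connection form takes values in $\mathfrak h$. So the monodromy on $R^\circ$ lies in the group generated by $\exp\mathfrak h$. On the other hand, $R^\circ$ dominates the Zariski closure $T$ of $Z$, and a dominant morphism of smooth varieties has image of finite index on fundamental groups. By Lemma \ref{lemma:sub}, the Zariski closure of this monodromy contains $\mathbf M^\circ$. In particular $\mathfrak h$ is an ideal of $\mathfrak m$. But the proper ideals of $\mathfrak m$ lie in $\Hom(V,H)$, so the monodromy on $R^\circ$ would be unipotent. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coniveau}]
Let $H_0\subset H$ be the subspace of classes supported on a divisor, and suppose $H_0\neq H$. Then $c>h$. The map $\overline\nabla\xi$ vanishes for $\xi$ in $F^3E'+F^2(H/H_0)$, so it depends only on the image $\lambda$ of $\xi$ in $V^{1,1}$. We also have the usual map $\overline\nabla\lambda\colon T_uU\to V^{0,2}$.

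We apply Proposition \ref{prop:rank} to $E/H$ and to $E'$. Together with Lemma \ref{lemma:count}, it gives for general $(u,\lambda)$
\begin{equation}\label{eqn:ranks}
\operatorname{rank}\overline\nabla\lambda=h,\qquad\operatorname{rank}\overline\nabla\xi>h.
\end{equation}
These are Zariski open conditions, so we can take $\lambda$ real. By Green's density argument \cite[Proposition 5.20]{V2}, a real class with $\overline\nabla\lambda$ surjective is a limit of rational Hodge classes on nearby surfaces. We can thus assume that $\lambda$ is integral.

The Noether--Lefschetz locus $Z$ of $\lambda$ is smooth of codimension $h$ at $u$. Along $Z$, a multiple of $\lambda$ is the class of a family of divisors on the surfaces $S_t$. These are homologically trivial $1$-cycles of $X$, algebraically equivalent to each other. The differences of their Abel--Jacobi classes therefore lie in the algebraic part of the intermediate Jacobian. Hence the Abel--Jacobi class is constant in the torus attached to $H/H_0$.

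Let $\xi_0$ be a flat rational lift of $\lambda$ to $E'$. Along $Z$, its image in $E'_\C/F^2$ lies in $(H/H_0)_\C/F^2$, and this image represents the Abel--Jacobi class \cite{Ca}. So it is constant. Subtracting from $\xi_0$ a constant element of $(H/H_0)_\C$, we get a flat lift $\xi$ of $\lambda$ which stays in $F^2$ along $Z$. Then $\overline\nabla\xi$ vanishes on $T_uZ$, in contradiction with \eqref{eqn:ranks}.
\end{proof}

\section{Extension of homologically trivial correspondences}\label{sect:extension}

Here $\pi\colon\sX\to B$ is a surjective morphism of smooth connected projective varieties, all of whose fibres have dimension $3$. We assume that the general fibre is connected and not of general type, and we put $n:=\dim\sX$.

\begin{prop}\label{prop:extension}
Let $\Gamma\in\CH_n(\sX\times_B\sX)$ be such that $\Gamma_b$ is homologically trivial for general $b$. Then there are an integer $m\geq1$ and a cycle $\Gamma'\in\CH_n(\sX\times_B\sX)$, with zero class in $H_{2n}(\sX\times_B\sX)$, such that $\Gamma'_b=\Gamma_b^{\circ m}$ for general $b$.
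\end{prop}

Put $K:=R\pi_*\Q$. By Corti--Hanamura \cite{CH}, the group $\CH_n(\sX\times_B\sX)$ is a ring under composition, and the cycle class gives a ring homomorphism
$$\rho\colon\CH_n(\sX\times_B\sX)\to H_{2n}(\sX\times_B\sX)\simeq\End(K).$$
The decomposition theorem \cite{BBD} gives
$$K\simeq\bigoplus_\Sigma K_\Sigma,\qquad K_\Sigma=\bigoplus_j\IC_\Sigma(\mathbb V_{\Sigma,j})[-j],$$
where $\Sigma$ runs over finitely many irreducible closed subvarieties of $B$. On each perverse cohomology sheaf, the induced decomposition by supports is respected by all endomorphisms.

The relation between this decomposition and the standard conjectures is studied in \cite{CH,dCM}. The input we need is available in our case:

\begin{lemma}\label{lemma:B}
Let $b\in B$, and let $\tilde X_b$ be the disjoint union of projective resolutions of the irreducible components of $X_b$. For every homogeneous algebraic correspondence $\theta$ on $H^*(\tilde X_b)$, there is an algebraic correspondence $\gamma$ of opposite degree with $\theta\gamma\theta=\theta$.
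\end{lemma}
\begin{proof}
Restrict the family to a general curve through $b$. By Takayama's theorem \cite{Tak}, the plurigenera of each component of $X_b$ are bounded by those of the general fibre. So no component is of general type. Tankeev \cite{Tan} proved the Lefschetz standard conjecture for all smooth projective threefolds of Kodaira dimension less than $3$. It follows that homological and numerical equivalence agree on $\tilde X_b\times\tilde X_b$ \cite{Kl}. The lemma then results from the semi-simplicity of numerical motives \cite{Ja}.
\end{proof}

\begin{lemma}\label{lemma:support}
For each support $\Sigma\neq B$, there is a cycle $\gamma_\Sigma\in\CH_n(\sX\times_B\sX)$, supported over $\Sigma$, which acts as the identity on the summand with support $\Sigma$ of every perverse cohomology sheaf of $K$.
\end{lemma}
\begin{proof}
Let $i\colon\Sigma\to B$ be the inclusion and $c$ its codimension. Let $T\subset B$ be a general complete intersection of dimension $c$, and take $b\in T\cap\Sigma$. Then $\sX_T:=\pi^{-1}(T)$ is smooth and projective of dimension $3+c$. The stalk at $b$ of the natural map $i^!K\to i^*K$ induces
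$$\theta\colon H_k(X_b)\to H_k(\sX_T)\simeq H^{6+2c-k}(\sX_T)\to H^{6+2c-k}(X_b).$$
This map is an isomorphism on $K_\Sigma$. It is zero on the summands whose support strictly contains $\Sigma$, by the support and cosupport conditions on intersection complexes. Hence $\im\theta$ is the cohomology of the stalk of $K_\Sigma$.

Let $\nu\colon\tilde X_b\to X_b$ be the natural map. Then $\tilde\theta:=\nu^*\theta\nu_*$ is algebraic, being push-forward to $\sX_T$ followed by pull-back. Lemma \ref{lemma:B} gives $\tilde\gamma\in\CH_{3+c}(\tilde X_b\times\tilde X_b)$ with $\tilde\theta\tilde\gamma\tilde\theta=\tilde\theta$. Its push-forward $\gamma$ to $X_b\times X_b$ defines a map $H^*(X_b)\to H_*(X_b)$ such that
$$\nu^*(\theta\gamma\theta-\theta)\nu_*=0.$$
By \cite[8.2.7]{D1}, the maps from $H^*(\sX_T)$ to $H^*(X_b)$ and to $H^*(\tilde X_b)$ have the same kernel. So $\nu^*$ is injective on $\im\theta$, and dually $\im(\theta\nu_*)=\im\theta$. We deduce
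\begin{equation}\label{eqn:quasi}
\theta\gamma\theta=\theta.
\end{equation}

For very general $b$, the cycle $\gamma$ spreads over a generically finite cover of $\Sigma$. Condition \eqref{eqn:quasi} is affine in $\gamma$ and invariant under monodromy. We push the spread down, divide by the degree of the cover and take the closure. This gives a cycle $\gamma_\Sigma$ over $\Sigma$, of dimension $\dim\Sigma+3+c=n$, whose general fibre satisfies \eqref{eqn:quasi}.

Its class defines a morphism $i^*K\to i^!K$, and $\rho(\gamma_\Sigma)$ is the composition
$$K\to i_*i^*K\to i_*i^!K\to K.$$
On the stalk at a general $b\in\Sigma$ it acts as $\theta\gamma$, which is the identity on $\im\theta$. This proves the lemma, because an endomorphism of $\IC_\Sigma(\mathbb V_{\Sigma,j})$ is determined by its general stalk.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:extension}]
Consider
$$\Gamma_1:=\Gamma\circ\prod_{\Sigma\neq B}(\Delta_\sX-\gamma_\Sigma),$$
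with the factors in any order. It agrees with $\Gamma$ on the general fibre. In the perverse cohomology of $K$, the summands of full support are killed by $\Gamma$, and those with support $\Sigma\neq B$ are killed by $\Delta_\sX-\gamma_\Sigma$. So $\rho(\Gamma_1)$ is zero on all perverse cohomology sheaves, and is therefore nilpotent. Take $\Gamma':=\Gamma_1^{\circ m}$ with $m$ large.
\end{proof}

\section{The Chow groups of the fibre square}\label{sect:square}

We now define compact models $\sX\to B$ of the natural families.

In situation (T), let $A_j$ be the set of monomials occurring in the $j$-th equation. Let $Y$ be a smooth projective toric variety, with the same torus, on which each monomial map $\phi_j\colon Y\to\PP^{|A_j|-1}$ is a morphism. Let $B$ be the product of the dual projective spaces. The $j$-th equation is an eigenvector for $G$, so $\phi_j$ is $G$-invariant.

In situation (R), we blow up $Y$ equivariantly so that the invariant sections define a morphism $\phi\colon Y\to\PP^N$. This does not change $\CH_0(Y)$. Let $B$ be the dual projective space.

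In both cases we let $\sX\subset Y\times B$ be the incidence variety. It is smooth and irreducible, and $G$ acts on it over $B$. The natural family is smooth over an open subset of $B$ containing the point of $X$. Its general member is equivariantly birational to the corresponding fibre $X_b$ of $\sX$. We again put $n:=\dim\sX$.

\begin{prop}\label{prop:square}
Let $\Gamma\in\CH_n(\sX\times_B\sX)$ have zero class in $H_{2n}(\sX\times_B\sX)$. Then $\Gamma_b$ annihilates $A_0(X_b)$ for general $b$.
\end{prop}

\subsection{The toric case}
Fu \cite[\S4.1]{Fu} observed, for cubic fourfolds, that the fibre square of a monomial linear system is controlled by toric geometry. Here we work with the singular fibre square itself.

Recall that the \emph{linear schemes} of \cite{To} form the smallest class with three properties: it contains the affine spaces; it contains the complement of any linear closed subscheme of an affine space; and it contains any scheme with a finite stratification by linear schemes. For a linear scheme, the rational cycle class map to Borel--Moore homology is injective \cite[Theorem 3]{To}.

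\begin{proof}[Proof of Proposition \ref{prop:square} in situation {\rm (T)}]
We show that $\sX\times_B\sX$ is linear, so that $\Gamma=0$.

Call \emph{piece} the complement $\Theta$, in a torus, of finitely many translates of proper subtori. Then $\Theta\times\A^l$ is linear, by induction on $\dim\Theta$. Indeed, its complement in $\A^{\dim\Theta+l}$ is stratified by products of the same form with pieces of smaller dimension.

Let $O$ and $O'$ be torus orbits in $Y$. For $(x,y)\in O\times O'$, consider for each $j$ the matrix whose two rows are the homogeneous coordinates of $\phi_j(x)$ and $\phi_j(y)$. Its entries are monomials or zero, so its $2\times2$ minors have at most two terms. Hence $O\times O'$ is stratified by pieces, on each of which every minor vanishes identically or nowhere.

The fibre of $\sX\times_B\sX$ over $(x,y)$ is the product of the projectivized kernels of these matrices. By Cramer's rule, the preimage of each piece is the product of that piece with projective spaces. It is therefore stratified by schemes $\Theta\times\A^l$.
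\end{proof}

\subsection{The case of a big linear system}

\begin{proof}[Proof of Proposition \ref{prop:square} in situation {\rm (R)}]
Let $a\colon\sX\to Y$ be the projection, $\eta$ the hyperplane class of $B$, and $\ell:=\phi^*c_1(\sO(1))$. Let $B'\simeq\PP^3$ be a general linear subspace of $B$. Its base locus $D\subset Y$ is finite, reduced and non-empty, and $\sX':=\sX\times_BB'$ is a smooth sixfold. The restriction $\Gamma'$ of $\Gamma$ over $B'$ acts as zero on $H^*(\sX')$.

Each $y\in D$ gives a section $\sigma_y:=\{y\}\times B'\subset\sX'$. Its normal bundle is $\Omega_{\PP^3}(1)$, so $\sigma_y^2=-1$. Fix $x\in D$, and consider the homologically trivial cycle $z:=\Gamma'_*\sigma_x\in\CH^3(\sX')$. Since $\sX'$ is a $\PP^2$-bundle over $Y\setminus D$, we can write
$$z=a^*\alpha_0+\eta\,a^*\alpha_1+\eta^2a^*\alpha_2+\sum_{y\in D}c_y\sigma_y,\qquad\alpha_j\in\CH^{3-j}(Y).$$
On $\sX'$ we have $a_*\eta^2=1$ and $a_*\eta^3=\ell$. The classes $u_j:=a_*(\eta^jz)$ are thus
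\begin{equation}\label{eqn:triangular}
u_0=\alpha_2,\qquad u_1=\alpha_1+\ell\alpha_2,\qquad u_2=\alpha_0+\ell\alpha_1.
\end{equation}
Hence the $\alpha_j$ are homologically trivial. Intersecting $z$ with $\sigma_y$ then gives $c_y=0$. Restricting to the fibre over a general $b\in B'$, we obtain
\begin{equation}\label{eqn:constant}
\Gamma_{b*}(x)=\alpha_0|_{X_b}.
\end{equation}

In the projective bundle $\sX\to Y$, the class of $\sigma_x$ is $\eta^{N-4}a^*[x]$. Therefore
$$u_j=a_*\big(\eta^j\,\Gamma_*(\eta^{N-4}a^*[x])\big).$$
As $\CH_0(Y)=\Q$, this class depends neither on $x$ nor on $B'$. By \eqref{eqn:triangular}, the same is true of $\alpha_0$.

The variety of triples $(B',x,b)$ is irreducible, and it dominates both $\sX$ and the Grassmannian of the $B'$. So \eqref{eqn:constant} holds for general $(x,b)\in\sX$. For general $b$, all points of a dense open subset of $X_b$ thus have the same image under $\Gamma_b$. These points generate $\CH_0(X_b)$, which concludes the proof.
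\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:spread}}\label{sect:proof}

We regard elements of $\Q[G]$ as correspondences. A central idempotent of $\Q[G]$ equals its transpose.

\begin{lemma}\label{lemma:p}
Let $X'$ be a Calabi--Yau threefold with $G$-action such that $eH^3(X')$ is supported on a divisor. Let $X''$ be a smooth projective threefold with $G$-action, equivariantly birational to $X'$. Then there is a homologically trivial correspondence $p\in\CH^3(X''\times X'')$ which acts on $A_0(X'')$ as $e$.
\end{lemma}
\begin{proof}
The even cohomology of $X'$ is algebraic, since $h^{2,0}(X')=0$. So the even K\"unneth components of $[e]$ are classes of sums of external products of cycles.

The remaining component is a Hodge class in $eH^3(X')\otimes eH^3(X')$. By hypothesis, $eH^3(X')$ lies in the Gysin image of $H^1(\tilde D)$, for some smooth projective surface $\tilde D\to X'$, possibly disconnected. By semi-simplicity, our class comes from a Hodge class in $H^1(\tilde D)\otimes H^1(\tilde D)$, which is the class of a divisor on $\tilde D\times\tilde D$.

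All these cycles annihilate $A_0(X')$. Subtracting them from $e$ gives the required correspondence on $X'$. To obtain one on $X''$, compose it with the graph of the birational map and with its transpose.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spread}]
Let $\sX\to B$ be as in \S\ref{sect:square}. For very general $b$, Lemma \ref{lemma:p} gives a homologically trivial correspondence $p_b$ on $X_b$ acting on $A_0(X_b)$ as $e$.

The cycles on the fibres of $\sX\times_B\sX$ are parameterized by countably many varieties. In each of them, these two properties hold on a countable union of closed subsets (\emph{cf.}~\cite[\S10.2]{V2}). One of these subsets dominates $B$. Hence there are a projective alteration $B_1\to B$ and a relative correspondence $p$ on $\sX\times_BB_1$ whose general fibre has both properties.

Next we use semistable reduction over a base of any dimension, proved by Karu \cite{Ka} in relative dimension three (see also \cite{ALT}). After a further alteration of $B_1$, it provides a projective modification $\sX_1$ of the main component of $\sX\times_BB_1$, such that $\sX_1$ and $B_1$ are smooth and $\sX_1\to B_1$ is equidimensional. Let $f\colon\sX_1\to\sX$ be the natural map. It is birational on general fibres, which therefore have Kodaira dimension zero.

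Apply Proposition \ref{prop:extension} to a cycle on $\sX_1\times_{B_1}\sX_1$ with general fibre ${}^t\Gamma_{f_t}\circ p_t\circ\Gamma_{f_t}$. Since $\Gamma_{f_t}\circ{}^t\Gamma_{f_t}$ is the identity, we obtain a homologically trivial cycle $\Gamma_1$ with general fibre ${}^t\Gamma_{f_t}\circ p_t^{\circ m}\circ\Gamma_{f_t}$. The cycle
$$\Gamma:=\frac1{\deg(B_1/B)}\,(f\times f)_*\Gamma_1\in\CH_n(\sX\times_B\sX)$$
is again homologically trivial. For general $b$, its fibre $\Gamma_b$ is the average of the $p_t^{\circ m}$ over the points $t$ above $b$. So $\Gamma_b$ acts on $A_0(X_b)$ as $e^m=e$. By Proposition \ref{prop:square}, this action is zero.

As $A_0$ is a birational invariant, $e$ annihilates $A_0(X')$ for the very general member $X'$ of the natural family. Any two points of $X$ extend to sections of this smooth family after a base change, and rational equivalence specializes. Hence $e$ annihilates $A_0(X)$.
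\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lemma:divisor} we may assume $\dim F\le1$. In the natural family the relative fixed locus is smooth and proper over the base, and the sign $\eps$ is constant. So Proposition \ref{prop:coniveau} applies to every member. Theorem \ref{thm:spread} with $e=\frac12(1-\eps\iota)$ gives $A_0(X)^\#=0$. As noted in \S\ref{sect:setting}, this implies the statement with integral coefficients.
\end{proof}

\section{A consequence: the action on \texorpdfstring{$1$}{1}-cycles}\label{sect:AJ}

\begin{proof}[Proof of Corollary \ref{cor:AJ}]
Let $e=\frac12(1-\eps\iota)$ and fix $x\in X$. By Theorem \ref{thm:main}, there is $c\in\Q$ such that $e-c\,[X\times x]$ annihilates $\CH_0(X)$. The argument of Bloch and Srinivas \cite{BS} gives a smooth projective surface $j\colon\tilde D\to X$, possibly disconnected, and a cycle $\Gamma\in\CH^2(\tilde D\times X)$ with
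$$e=c\,[X\times x]+(j\times\mathrm{id})_*\Gamma .$$
Since $e$ is symmetric, it acts on $\CH_1(X)_{hom}$ and on $J^3(X)_\Q$ as $j_*\circ\Gamma^*$. In both cases the intermediate group is $\mathrm{Pic}^0(\tilde D)_\Q$, and the two factorizations are compatible with the Abel--Jacobi map.

If $z=ez$ has trivial Abel--Jacobi class, then $\Gamma^*z=0$, and so $z=0$. Conversely, a point $w=ew$ of $J^3(X)_\Q$ is the Abel--Jacobi class of the $1$-cycle $e\,j_*(\Gamma^*w)$.
\end{proof}

\end{document}
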